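# The Szlenk power type and Szlenk index of arbitrary unconditional sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ have a 1-unconditional basis and let $X=(\bigoplus X_n)_E$. We compute the Szlenk power type of $X$, and characterize summability of its Szlenk index, for every $E$ and all summands. The formula involves the lower-estimate index of the lattice $E^*$. It shows that the formula of Draga and Kochanek for asymptotic $\ell_p$ duals is false as stated. For infinite-dimensional summands we also determine the finite Szlenk derivations of $X$ up to an absolute constant, and compute the ordinal $\mathrm{Sz}(X)$.

## 1. Introduction

All spaces are real and need not be separable. Throughout, $E$ has a normalized 1-unconditional basis, the spaces $X_n$ are nonzero, and $X=(\bigoplus_n X_n)_E$. We write $E(Y)$ when every $X_n$ equals $Y$. We assume that the basis is shrinking, since otherwise $X$ contains $\ell_1$ and is not Asplund. We regard $F=E^*$ as a sequence lattice. Then $X^*=(\bigoplus X_n^*)_F$, and on bounded sets its weak* topology is the coordinatewise weak* topology.

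For a weak* compact set $K$ and $\varepsilon>0$, let $\delta_\varepsilon K$ be the set of $x\in K$ such that every weak* neighbourhood of $x$ contains some $y\in K$ with $\|y-x\|>\varepsilon$. Let $\sigma_\varepsilon K$ be the weak* closure of $\delta_\varepsilon K$, and put $\delta_0K=\sigma_0K=K$. The iterates $\sigma^\alpha_\varepsilon$ are defined by taking intersections at limit ordinals. Put
$$\mathrm{Sz}(Y,\varepsilon)=\min\{\alpha:\sigma_\varepsilon^\alpha B_{Y^*}=\emptyset\},\qquad \mathrm{Sz}(Y)=\sup_{\varepsilon>0}\mathrm{Sz}(Y,\varepsilon).$$
The usual derivation $s_\varepsilon$, defined by diameters, satisfies $s_{2\varepsilon}K\subset\sigma_\varepsilon K\subset s_\varepsilon K$. So $\mathrm{Sz}(Y)$ and the following notions are the usual ones.

The *power type* of a space, and that of a sequence of spaces, are
$$p(Y)=\inf\Big\{q\ge1:\sup_{0<\varepsilon<1}\varepsilon^q\,\mathrm{Sz}(Y,\varepsilon)<\infty\Big\},\qquad 
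\mathfrak p(X_n)=\inf\Big\{q\ge1:\sup_n\sup_{0<\varepsilon<1}\varepsilon^q\,\mathrm{Sz}(X_n,\varepsilon)<\infty\Big\}.$$
Here $\inf\emptyset=\infty$. Recall that $p(Y)<\infty$ exactly when $\mathrm{Sz}(Y)\le\omega$, and that the Szlenk index of an Asplund space is a power of $\omega$ [L]. The Szlenk index of $Y$ is *$q$-summable* if the sums $\sum a_j^q$ are bounded over all finite sequences with $\sigma_{a_1}\cdots\sigma_{a_k}B_{Y^*}\ne\emptyset$. For $q=1$ it is called *summable*.

### Previous results

- Draga and Kochanek proved that $c_0$-sums preserve uniform summability [DK1, Theorem 3.2]. They also settled summability and power type for finite-dimensional summands [DK1, Theorem 4.3], [DK2, Theorem 15].
- Their main formula, [DK1, Theorem 5.9] and [DK2, Theorem 14], states that
$$p(X)=\max\{p,\mathfrak p(X_n)\}\tag{1}$$
if $F$ is *asymptotic $\ell_p$*. This means that any $m$ successive normalized vectors supported in $[m,\infty)$ are equivalent to the $\ell_p^m$ basis, with a uniform constant.
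- For $E=c_0$ and $E=\ell_p$, Brooker [B] computed $\mathrm{Sz}(X)$. For the same $E$, Causey [C3, C4] determined $q$-summability, power type and their transfinite versions.
- For general $E$, Causey proved the upper bound $\mathrm{Sz}(X)\le(\sup_n\mathrm{Sz}(X_n))\cdot\mathrm{Sz}(E)$; see [C1, Theorem 5.14] and [C2].

### New results

A lattice satisfies a *lower $q$-estimate* if $(\sum\|f_j\|^q)^{1/q}\le M\|\sum f_j\|$ for all finite disjoint families. It is *$q$-concave* if $(\sum\|f_j\|^q)^{1/q}\le M\|(\sum|f_j|^q)^{1/q}\|$ for all finite families. Put
$$q(F)=\inf\{q\ge1: F\text{ satisfies a lower $q$-estimate}\}\in[1,\infty].$$
Then $F$ is $q$-concave for every finite $q>q(F)$ [LT, Theorem 1.f.7]. Let $F_J$ denote the sublattice of vectors supported in $J$.

**Theorem A.** *Let $J=\{n:\dim X_n=\infty\}$. Then, in $[1,\infty]$,*
$$p(X)=\max\{p(E),\ q(F_J),\ \mathfrak p(X_n)\}.$$
*If $J=\mathbb N$, the term $p(E)$ can be omitted.*

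*Moreover, $X$ has summable Szlenk index if and only if $E$ has summable Szlenk index, the $X_n$ have uniformly summable Szlenk index, and $F_J=\ell_1(J)$ with an equivalent norm.*

**Theorem B.** *Let $1\le p<\infty$ and $p\le s\le\infty$. There is a space $E$ such that $F$ is asymptotic $\ell_p$ with respect to its basis and $p(E(c_0))=s$.*

Thus (1) is false as stated. The gap is in Step 3 of the proof of [DK1, Proposition 5.4], where an estimate proved for successive vectors is applied to vectors that are only disjoint. Theorem A does give (1) if the asymptotic $\ell_p$ estimates are assumed for disjoint vectors (see Section 5). In particular, the corollaries in [DK1] on $c_0$-, $\ell_p$- and Tsirelson sums remain true.

Theorem A follows from a more precise result. Fix an ordinal $\xi$ and write $\partial_t=\sigma_t^{\omega^\xi}$. The main case is $\xi=0$, where $\partial_t=\sigma_t$. For $a\in[0,\infty)^k$ define
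$$\psi_Y(a)=\inf\{R>0:\partial_{a_1}\cdots\partial_{a_k}(RB_{Y^*})\neq\emptyset\}.$$

**Theorem C.** *Suppose that $\kappa=\sup_n\psi_{X_n}(1)<\infty$, and put*
$$\Psi(a)=\inf\Big\{\big\|\big(\psi_{X_n}(v_1(n),\dots,v_k(n))\big)_n\big\|_F:\ v_j\in c_{00}^+,\ \|v_j\|_F\ge a_j\Big\}.$$
*Then, for every $k$ and every $a\in[0,\infty)^k$,*
$$\psi_X(a)\le\Psi(a)\le4(1+\kappa)\,\psi_X(a).$$

If $\xi=0$ and the summands are infinite-dimensional, then $\kappa\le1$, because $0$ lies in the weak* closure of every dual sphere. The constant is then at most $8$. Since there is no logarithmic loss, Theorem C also gives results at the critical exponent.

**Corollary D.** *Let $Y$ range over infinite-dimensional spaces.*

1. *Let $1\le q<\infty$. The operation $Y\mapsto E(Y)$ preserves $q$-summability of the Szlenk index if and only if $F$ is $q$-concave.*
2. *If $q(F)<q<\infty$, then $\mathrm{Sz}(E(Y),\varepsilon)=O(\varepsilon^{-q})$ if and only if $\mathrm{Sz}(Y,\varepsilon)=O(\varepsilon^{-q})$.*
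3. *If $q(F)=q<\infty$ and $\mathrm{Sz}(E(Y),\varepsilon)=O(\varepsilon^{-q})$, then $Y$ has $q$-summable Szlenk index.*

We turn to the ordinal index. The rank of a node in a well-founded tree is $\operatorname{rk}t=\sup(\operatorname{rk}t'+1)$, taken over its immediate successors $t'$. The rank of the tree is the rank of its root, the empty sequence.

For $0<\varepsilon<1$, let $\mathcal D_\varepsilon$ be the tree of finite disjoint sequences $(g_j)$ in $c_{00}^+$ with $\|g_j\|_F\ge\varepsilon$ and $\|\sum g_j\|_F\le1$. It is well-founded because the basis of $F$ is boundedly complete. Let $I(F)$ be the least power of $\omega$ strictly greater than every $\operatorname{rk}\mathcal D_\varepsilon$. This is a lattice version of Bourgain's $c_0$-index.

Let $\mathcal T_\varepsilon$ be the tree of finite sequences $((g_j,\alpha_j))_{j\le k}$ such that:

- $g_j\in c_{00}^+$, $\|g_j\|_F\ge\varepsilon$ and $\|g_1\vee\dots\vee g_k\|_F\le1$;
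- $\alpha_j$ assigns to each $n\in\operatorname{supp}g_j$ an ordinal *label* $\alpha_j(n)<\mathrm{Sz}(X_n,\varepsilon)$;
- if $i<j$ and $n\in\operatorname{supp}g_i\cap\operatorname{supp}g_j$, then $g_i(n)=g_j(n)$ and $\alpha_i(n)>\alpha_j(n)$.

This tree depends only on $F$ and the ordinals $\mathrm{Sz}(X_n,\varepsilon)$.

**Theorem E.** *Let the $X_n$ be infinite-dimensional Asplund spaces. Then $\mathcal T_\varepsilon$ is well-founded and*
$$\mathrm{Sz}(X,16\varepsilon)\le\operatorname{rk}\mathcal T_\varepsilon+1\le \mathrm{Sz}(X,\varepsilon^2/3).\tag{2}$$
*Hence $\mathrm{Sz}(X)=\sup_\varepsilon(\operatorname{rk}\mathcal T_\varepsilon+1)$. This has the following closed forms.*

1. *If $\mathrm{Sz}(Y)=\omega^\zeta$ with $\zeta\ge1$, then*
$$\mathrm{Sz}(E(Y))=\sup_{\gamma<\zeta}\big(\omega^\gamma\cdot I(F)\big).$$
2. *If $q(F)<\infty$, then $\mathrm{Sz}(X)$ is the least power of $\omega$ that is strictly greater than $\sup_n\mathrm{Sz}(X_n,\varepsilon)$ for every $\varepsilon>0$.*

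Part 1 replaces Causey's upper bound for $E(Y)$ by an equality. Part 2 extends Brooker's theorem from $c_0$ and $\ell_p$ to every $E$ with $q(E^*)<\infty$.

## 2. Derivations of products

From now on, topological terms in dual spaces refer to the weak* topology. Write $B=B_{X^*}$ and $B_n=B_{X_n^*}$. For $x\in X^*$ put $|x|=(\|x(n)\|)_n\in F$. Let $P_N$ be the projection onto the first $N$ coordinates, in $X^*$ or in $F$, and let $Q_N=\mathrm{Id}-P_N$.

The set $\sigma_\varepsilon^\alpha K$ increases with $K$ and decreases with $\varepsilon$ and $\alpha$. For compact $K,L$ and $\lambda>0$,
$$\sigma^\alpha_{\lambda\varepsilon}(\lambda K)=\lambda\sigma_\varepsilon^\alpha K,\qquad 
\sigma_\varepsilon^\alpha K+L\subset\sigma_\varepsilon^\alpha(K+L),\qquad 
\sigma_\varepsilon^\alpha(K\cup L)=\sigma_\varepsilon^\alpha K\cup\sigma_\varepsilon^\alpha L.\tag{3}$$
These are immediate for $\alpha=1$ and follow in general by induction. The last identity is our reason for using $\sigma$. It implies *locality*: if $x\in\sigma^\alpha_\varepsilon K$ and $U$ is a closed neighbourhood of $x$, then $x\in\sigma_\varepsilon^\alpha(K\cap U)$.

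The function $\psi_Y$ is positively homogeneous, nondecreasing in each coordinate, and unchanged by inserting zeros. By (3), $\partial_sK+\partial_tL\subset\partial_{s\vee t}(K+L)$, so
$$\psi_Y(a\vee b)\le\psi_Y(a)+\psi_Y(b).\tag{4}$$

A *box* is a set $\prod_{n\le N}K_n\subset X^*$ with each $K_n\subset X_n^*$ compact, the remaining coordinates being zero. The next lemma adapts the product estimates of [B] and of the proof of [DK1, Lemma 3.1].

**Lemma 1.** *Fix $N$ and $t>0$.*

*(a) If $v\ge0$ is supported in $[1,N]$ and $\|v\|\ge t$, then $\prod\sigma^\alpha_{v(n)}K_n\subset\sigma_t^\alpha\prod K_n$ for every box and every $\alpha$.*

*(b) There is a finite set $V$ of nonnegative vectors of norm $t/2$, supported in $[1,N]$, such that for every box and every ordinal $\gamma$,*
$$\sigma_t^{\omega^\gamma}\prod K_n\subset\bigcup_{v\in V}\prod\sigma_{v(n)}^{\omega^\gamma}K_n.$$

*Proof.* (a) If $\|y(n)-x(n)\|>v(n)$ for all $n\in\operatorname{supp}v$, then $\|y-x\|>t$. Hence $\prod\delta_{v(n)}K_n\subset\delta_t\prod K_n$. Take closures and induct on $\alpha$.

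(b) Let $u\ge0$ be supported in $[1,N]$, with $\|u\|>t$. Round the coordinates of $tu/\|u\|$ down to multiples of $t/(2N)$. The result has norm at least $t/2$; scale it down to norm $t/2$. The vectors $v$ obtained in this way form a finite set $V$, and $u(n)>v(n)$ on $\operatorname{supp}v$.

Let $x\in\delta_t\prod K_n$, and take a net $y_i\to x$ in the box with $\|y_i-x\|>t$. Along a subnet, the vectors $u=|y_i-x|$ all give the same $v$. Then $x\in\prod\delta_{v(n)}K_n$. Taking closures proves the case $\gamma=0$.

Assume the assertion for $\gamma$, and apply it $l|V|$ times in succession. In each resulting box, some $v$ is used at least $l$ times. Deleting the other derivations enlarges that box, so
$$\sigma_t^{\omega^\gamma l|V|}\prod K_n\subset\bigcup_{v\in V}\prod\sigma_{v(n)}^{\omega^\gamma l}K_n.$$
A finite union commutes with decreasing intersections. Intersecting over $l$ therefore gives the assertion for $\gamma+1$. The same observation handles limit ordinals. ∎

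The next lemma converts one derivation in $X^*$ into derivations in the summands, or else produces a large tail.

**Lemma 2.** *Let $C\subset B$ be compact, $\varepsilon>0$ and $x\in\partial_\varepsilon C$. For $n\le N$, let $\mathcal A_n$ be a finite family of compact subsets of $X_n^*$. Then there are $y\in C$ and $v\ge0$ supported in $[1,N]$ such that*
$$y(n)\in A\in\mathcal A_n\ \Longrightarrow\ x(n)\in\partial_{v(n)}A\qquad(n\le N),\tag{5}$$
*and one of the following holds:*

*(i) $\|v\|=\varepsilon/4$;*

*(ii) $v=0$ and $\|Q_Ny\|>\varepsilon/4$.*

*Proof.* The families are finite and consist of closed sets. So $x$ has a closed neighbourhood $U$ such that $y\in U$ and $y(n)\in A\in\mathcal A_n$ imply $x(n)\in A$. If some $y\in C'=C\cap U$ has $\|Q_Ny\|>\varepsilon/4$, then (5) and (ii) hold with $v=0$.

Otherwise $Q_NC'$ has diameter at most $\varepsilon/2$. Then $P_N\sigma_\varepsilon K\subset\sigma_{\varepsilon/2}P_NK$ for every compact $K\subset C'$. By locality and transfinite induction, $P_Nx\in\partial_{\varepsilon/2}P_NC'$.

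For $y\in C'$, let $A_n(y)$ be the intersection of $B_n$ with all members of $\mathcal A_n$ that contain $y(n)$. There are only finitely many boxes $\prod_{n\le N}A_n(y)$, and they cover $P_NC'$. By (3), $P_Nx\in\partial_{\varepsilon/2}\prod A_n(y)$ for some $y\in C'$. Lemma 1(b) gives $v$ of norm $\varepsilon/4$ with $x(n)\in\partial_{v(n)}A_n(y)$ for all $n\le N$. This implies (5). ∎

## 3. Proof of Theorem C

Write $\psi_n=\psi_{X_n}$.

**The first inequality.** Let $v_1,\dots,v_k\ge0$ be supported in $[1,N]$, with $\|v_j\|\ge a_j$. Choose $R_n>\psi_n(v_1(n),\dots,v_k(n))$ for $n\le N$. By Lemma 1(a),
$$\emptyset\ne\prod_{n\le N}\partial_{v_1(n)}\cdots\partial_{v_k(n)}(R_nB_n)\subset\partial_{a_1}\cdots\partial_{a_k}\prod_{n\le N}R_nB_n .$$
The last box lies in $\|(R_n)_{n\le N}\|_F\,B$. Hence $\psi_X(a)\le\Psi(a)$.

**The second inequality.** We may delete the zero entries of $a$. By homogeneity, it suffices to prove that $\Psi(a)\le4(1+\kappa)$ whenever $\partial_{a_1}\cdots\partial_{a_k}B\neq\emptyset$. In that case every $a_j\le2$.

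Fix $0<\eta<\frac14\min_j a_j$. Let $G_n$ be the finite set of multiples of $\eta2^{-n}$ in $[0,2]$, and put
$$\mathcal A_n=\{\partial_{b_1}\cdots\partial_{b_k}(\rho B_n):b_1,\dots,b_k,\rho\in G_n\}.$$
Since $0\in G_n$, shorter strings of derivations are included.

Put $C_j=\partial_{a_{j+1}}\cdots\partial_{a_k}B$, so that $C_k=B$. Choose $x_0\in C_0$ and set $N_1=1$. For $j=1,\dots,k$, apply Lemma 2 to $x_{j-1}\in\partial_{a_j}C_j$ with $N=N_j$. It gives $x_j\in C_j$ and a vector $v_j$. We then proceed as follows.

- In case (i), round each $v_j(n)$ down to $G_n$. This preserves (5) and leaves $\|v_j\|\ge a_j/4-\eta$. Put $u_j=0$ and $N_{j+1}=N_j$.
- In case (ii), choose $N_{j+1}>N_j$ such that $u_j=|x_j|\mathbf 1_{(N_j,N_{j+1}]}$ has norm greater than $a_j/4$.

Let $\rho_n$ be the least element of $G_n$ greater than $\|x_k(n)\|$. Then $\|(\rho_n)_n\|_F\le1+\eta$.

Fix $n\le N_{k+1}$, and let $j\in\{0,\dots,k\}$ be least with $n\le N_{j+1}$. Start from $x_k(n)\in\rho_nB_n$ and apply (5) at steps $k,k-1,\dots,j+1$. This gives
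$$x_j(n)\in\partial_{v_{j+1}(n)}\cdots\partial_{v_k(n)}(\rho_nB_n).\tag{6}$$
Since $v_i(n)=0$ for $i\le j$, we obtain $\psi_n(v_1(n),\dots,v_k(n))\le\rho_n$.

Also, $u_i(n)$ can be nonzero only for $i=j$. In that case it equals $\|x_j(n)\|$, which is at most $\rho_n$ by (6). Hence $\psi_n(u_1(n),\dots,u_k(n))\le\kappa\rho_n$.

The vectors $w_j=u_j\vee v_j$ are supported in $[1,N_{k+1}]$ and satisfy $\|w_j\|\ge a_j/4-\eta$. By (4),
$$\big\|\big(\psi_n(w_1(n),\dots,w_k(n))\big)_n\big\|_F\le(1+\kappa)(1+\eta).$$
Thus $(\frac14-\eta/\min_j a_j)\Psi(a)\le(1+\kappa)(1+\eta)$. Let $\eta\to0$. ∎

## 4. Power type and summability

Put
$$S_q(Y)=\sup\{\|a\|_q:\partial_{a_1}\cdots\partial_{a_k}B_{Y^*}\ne\emptyset\},\qquad 
W_q(Y)=\sup\{\varepsilon k^{1/q}:\partial_\varepsilon^kB_{Y^*}\neq\emptyset\}.$$
By homogeneity, these are the best constants in the inequalities
$$\|a\|_q\le S_q(Y)\,\psi_Y(a),\qquad k^{1/q}\le W_q(Y)\,\psi_Y(1^k),$$
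wherever $\psi_Y$ is finite. Here $1^k=(1,\dots,1)$.

Let $a_m^*$ be the $m$-th largest entry of $a$. Monotonicity gives $a_m^*\psi_Y(1^m)\le\psi_Y(a)$, so
$$a_m^*\le W_r(Y)\,m^{-1/r}\,\psi_Y(a).\tag{7}$$
Hence $W_q\le S_q\le C_{r,q}W_r$ for $r<q$. Define
$$p_\xi(Y)=\inf\{q\ge1:S_q(Y)<\infty\},\qquad \mathfrak p_\xi(X_n)=\inf\Big\{q\ge1:\sup_nS_q(X_n)<\infty\Big\}.$$
Replacing $S_q$ by $W_q$ does not change these numbers. So $p_0=p$ and $\mathfrak p_0=\mathfrak p$. When $\mathrm{Sz}(Y)>\omega^\xi$, the number $p_\xi(Y)$ is Causey's $\xi$-Szlenk power type [C4].

**Proposition 3.** *If $\kappa<\infty$, then $p_\xi(X)=\max\{q(F),\mathfrak p_\xi(X_n)\}$.*

*Proof.* Suppose that $F$ is $q$-concave with constant $M$ and that $S=\sup_nS_q(X_n)<\infty$. If $v_j\in c_{00}^+$ and $\|v_j\|\ge a_j$, then
$$\|a\|_q\le M\Big\|\Big(\sum_j v_j^q\Big)^{1/q}\Big\|\le MS\,\big\|\big(\psi_n(v_1(n),\dots,v_k(n))\big)_n\big\|.$$
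Theorem C gives
$$S_q(X)\le4(1+\kappa)MS.\tag{8}$$
This applies to every $q>\max\{q(F),\mathfrak p_\xi(X_n)\}$.

Conversely, $S_q(X_n)\le S_q(X)$ because $B_n\subset B$. For disjoint $v_j\in c_{00}^+$, Theorem C gives $\psi_X(\|v_1\|,\dots,\|v_k\|)\le\kappa\|\sum v_j\|$. Therefore
$$\Big(\sum_j\|v_j\|^q\Big)^{1/q}\le\kappa S_q(X)\Big\|\sum_jv_j\Big\|.\tag{9}$$
So $S_q(X)<\infty$ forces a lower $q$-estimate in $F$. ∎

**Proof of Theorem A.** Take $\xi=0$. If $J=\mathbb N$, the formula without $p(E)$ is Proposition 3. In general, write $X=X_J\oplus X_{J^c}$, where the two parts are the sums over $J$ and over its complement. We make three observations.

First, $S_q(X)$ dominates $S_q(X_J)$, $S_q(X_n)$ and $S_q(E)$. Indeed, each corresponding dual ball embeds in $B$ by a weak* continuous linear isometry. For $E$, use $f\mapsto(f(n)x_n^*)_n$ with fixed unit vectors $x_n^*\in X_n^*$.

Second, finiteness of $S_q$ passes to finite direct sums. Iterating Lemma 1(b) in $Y^*\oplus_1Z^*$ gives $S_q(Y\oplus_\infty Z)\le2S_q(Y)+2S_q(Z)$.

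Third, $S_q(X_{J^c})\le2S_q(E)$. To see this, let $K\subset X_{J^c}^*$ be compact. The summands are finite-dimensional, so $x\mapsto|x|$ is continuous on $K$. Given $x\in\delta_\varepsilon K$, choose $N$ with $\|Q_Nx\|<\varepsilon/8$. Every neighbourhood of $x$ contains some $y\in K$ with $\|y-x\|>\varepsilon$ and $\|P_N(y-x)\|<\varepsilon/4$. For such $y$,
$$\big\||y|-|x|\big\|\ge\|Q_Ny\|-\|Q_Nx\|>\varepsilon/2.$$
Thus $|\sigma_\varepsilon K|\subset\sigma_{\varepsilon/2}|K|$, and iteration proves the inequality.

It follows that $S_q(X)<\infty$ if and only if $S_q(E)<\infty$ and $S_q(X_J)<\infty$. Note also that finite-dimensional spaces have $S_q=0$.

If $J$ is finite, then $q(F_J)=1$, and the second observation finishes the proof. If $J$ is infinite, Proposition 3 applied to $X_J$ gives the formula for $p(X)$. Finally, apply (8) and (9) with $q=1$. They show that $S_1(X_J)<\infty$ if and only if $\sup_nS_1(X_n)<\infty$ and $F_J=\ell_1(J)$. ∎

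**Proof of Corollary D.** Take $\xi=0$ and $X=E(Y)$.

(1) Sufficiency is (8). For necessity, let $Y$ be the standard predual of $\ell_q$. For a bounded weak* null net $(z_i)$ in $\ell_q$ we have $\|x+z_i\|^q-\|z_i\|^q\to\|x\|^q$. Hence $\sigma_t(RB_{\ell_q})$ is the ball of radius $(R^q-t^q)^{1/q}$ if $t<R$, and is empty if $t>R$. So $\psi_Y(b)=\|b\|_q$ and $S_q(Y)=1$. Theorem C now gives
$$\Big(\sum\|v_j\|^q\Big)^{1/q}\le S_q(X)\,\Big\|\Big(\sum v_j^q\Big)^{1/q}\Big\|\qquad(v_j\in c_{00}^+).$$
Thus $F$ is $q$-concave if $S_q(X)<\infty$.

(2) Clearly $W_q(Y)\le W_q(X)$. Suppose that $W_q(Y)<\infty$, and choose $r$ with $q(F)<r<q$. By (7), $\|b\|_r\le Ck^{1/r-1/q}\psi_Y(b)$ for $b\in[0,\infty)^k$. If $v_1,\dots,v_k\in c_{00}^+$ have norm at least $1$, then $r$-concavity gives
$$k^{1/r}\le M\Big\|\Big(\sum v_j^r\Big)^{1/r}\Big\|\le MCk^{1/r-1/q}\,\big\|\big(\psi_Y(v_1(n),\dots,v_k(n))\big)_n\big\|.$$
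By Theorem C, $k^{1/q}\le8MC\,\psi_X(1^k)$. So $W_q(X)<\infty$.

(3) Krivine's theorem for lattices [K, S] states that $\ell_{q(F)}$ is finitely representable in $F$ on disjoint vectors. So for every $k$ there are disjoint $f_1,\dots,f_{2k}\in c_{00}^+$ with
$$\tfrac12\|c\|_q\le\Big\|\sum c_if_i\Big\|\le2\|c\|_q\qquad(c\in\mathbb R^{2k}).$$
Given $b\in[0,\infty)^k$, put $v_j=\sum_{l=1}^kb_lf_{k+j-l}$ for $1\le j\le k$. Then $\|v_j\|\ge\|b\|_q/2$. For $n\in\operatorname{supp}f_i$, the sequence $(v_j(n))_j$ is $f_i(n)$ times a consecutive part of $b$, padded with zeros. Theorem C gives
$$\tfrac12\|b\|_q\,\psi_X(1^k)\le\psi_Y(b)\Big\|\sum f_i\Big\|\le2(2k)^{1/q}\psi_Y(b).$$
Hence $S_q(Y)\le8W_q(X)$. ∎

## 5. Asymptotic $\ell_p$ duals

**Lemma 4.** *Suppose that $(\sum_{j\le m}\|x_j\|^p)^{1/p}\le c\|\sum_{j\le m}x_j\|$ for all $m$ and all disjoint $x_1,\dots,x_m\in F$ supported in $[m,\infty)$. Then $q(F)\le p$.*

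*Proof.* Arrange any finite disjoint family $(x_j)$ in order of decreasing norm. At least $m$ of the first $2m-1$ vectors are supported in $[m,\infty)$. Hence $\|x_{2m-1}\|\le cm^{-1/p}\|\sum_j x_j\|$. Sum the $q$-th powers for any $q>p$. ∎

If $F$ is asymptotic $\ell_p$, then $p(E)\ge p$. This is the first half of the proof of [DK1, Lemma 5.3], which is not affected by the gap. If the hypothesis of Lemma 4 also holds, then $p(E)\le p(E(c_0))=q(F)\le p$. In that case Theorem A reduces to (1).

Let $T$ be the Figiel–Johnson Tsirelson space, the dual of Tsirelson's original space. It is reflexive. By a theorem of Casazza and Odell [CS, Chapter V], it satisfies the hypothesis of Lemma 4 with $p=1$ and some constant $c$. Thus $q(T)=1$.

Asymptotic $\ell_1$ spaces that contain the spaces $\ell_\infty^m$ uniformly on disjoint vectors are known from [ADKM]. Together with Theorem A, they already contradict (1). The following simple construction gives every possible value.

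**Proof of Theorem B.** Put $r=s/p\in[1,\infty]$. Partition $\mathbb N$ into successive intervals $I_l$ of lengths $1;\,1,2;\,1,2,3;\dots$. Then $|I_l|\le\min I_l$, and every length occurs infinitely often. Let $G$ be the completion of $c_{00}$ under
$$\|x\|_G=\max\{[x],\|x\|_T\},\qquad\text{where } [x]=\sum_l\|x\mathbf 1_{I_l}\|_r .$$
Its unit vector basis is normalized and 1-unconditional.

*The space $G$ is asymptotic $\ell_1$.* Let $x_1,\dots,x_m$ be successive and supported in $[m,\infty)$, and put $x=\sum x_j$. The support of $x_j$ meets at most two intervals $I_l$ that also meet the support of another $x_i$. Since $|I_l|\le\min I_l$, each of them contributes at most
$$\|x_j\mathbf 1_{I_l}\|_1\le c\|x_j\|_T$$
to $[x_j]$. All the other contributions, summed over $j$, total at most $[x]$. Therefore
$$\sum_j\|x_j\|_G\le[x]+(2c+1)\sum_j\|x_j\|_T\le\big(1+c(2c+1)\big)\|x\|_G.$$

*We have $q(G)=r$.* If $r<\infty$, Minkowski's inequality gives a lower $r$-estimate for $[\,\cdot\,]$. Since $q(T)=1$, it follows that $q(G)\le r$.

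For the reverse inequality, fix $m$. The indicators of the intervals of length $m$ form a bounded block sequence in $T$, which is weakly null. So some convex combination $z=\sum\lambda_l\mathbf 1_{I_l}$ of them has $\|z\|_T\le1$. Then $\|z\|_G=m^{1/r}$. Let $z_i$ be the restriction of $z$ to the $i$-th points of these intervals. The vectors $z_1,\dots,z_m$ are disjoint, their sum is $z$, and $\|z_i\|_G\ge[z_i]=1$. Hence $q(G)\ge r$.

Now let $F$ be the $p$-convexification of $G$, with norm $\|x\|_F=\||x|^p\|_G^{1/p}$. It is asymptotic $\ell_p$, and $q(F)=pr=s$. No block sequence in $F$ is equivalent to the basis of $c_0$, so the basis of $F$ is boundedly complete. Thus $F=E^*$ for a space $E$ with a normalized shrinking 1-unconditional basis. Theorem A gives $p(E(c_0))=s$. ∎

## 6. Proof of Theorem E

We use the natural (Hessenberg) sum of ordinals. It is strictly increasing in each argument, and a finite natural sum of ordinals below $\omega^\gamma$ is below $\omega^\gamma$.

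**Lemma 5.**

*(a) Suppose that $\mathrm{Sz}(X_n,\varepsilon)\le\omega^\gamma m$ for all $n$, where $m\in\mathbb N$. Then $\mathcal T_\varepsilon$ is well-founded, and its rank is at most the natural sum of $m$ copies of $\omega^\gamma\operatorname{rk}\mathcal D_{\varepsilon/m}$.*

*(b) If $\mathrm{Sz}(X_n,\varepsilon)\ge\omega^\gamma$ for all $n$, then $\operatorname{rk}\mathcal T_\varepsilon\ge\omega^\gamma\operatorname{rk}\mathcal D_\varepsilon$.*

The hypothesis of (a) holds for some $\gamma$, so $\mathcal T_\varepsilon$ is always well-founded.

*Proof.* (a) Write each label as $\omega^\gamma i+\beta$, with *colour* $i<m$ and *remainder* $\beta<\omega^\gamma$. Along a branch of $\mathcal T_\varepsilon$ we maintain two objects for each colour $i$. The first is a node $d_i\in\mathcal D_{\varepsilon/m}$, initially empty. The second is a family of ordinals $\beta_i(n)<\omega^\gamma$, indexed by the union $U_i$ of the supports of the terms of $d_i$.

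When $(g,\alpha)$ is appended, take the least colour $i$ for which the restriction $g'$ of $g$ to the coordinates of colour $i$ has norm at least $\varepsilon/m$. If $\operatorname{supp}g'$ misses $U_i$, append $g'$ to $d_i$ and update $U_i$. In either case, for $n\in U_i\cap\operatorname{supp}g'$, set $\beta_i(n)$ equal to the remainder of $\alpha(n)$.

Consider the ordinals
$$h_i=\omega^\gamma\operatorname{rk}d_i+\bigoplus_{n\in U_i}\beta_i(n),$$
where $\bigoplus$ denotes the natural sum. If $g'$ was appended, then $\operatorname{rk}d_i$ decreases. If it was not, then $d_i$ is unchanged, at least one $\beta_i(n)$ decreases, and none increases. In both cases $h_i$ decreases strictly, while the other $h_j$ are unchanged. So the natural sum of $h_0,\dots,h_{m-1}$ decreases strictly along branches. This proves (a).

(b) Let $d\in\mathcal D_\varepsilon$ and $\beta<\omega^\gamma$. Say that $t\in\mathcal T_\varepsilon$ *represents* $(d,\beta)$ if it lists the terms of $d$ in order, each one or more times, with constant label functions below $\omega^\gamma$, and its last label is $\beta$. The root represents $(\emptyset,0)$.

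We claim that such a node satisfies $\operatorname{rk}t\ge\omega^\gamma\operatorname{rk}d+\beta$. If $\beta>0$, then $t$ has a successor representing $(d,\beta')$ for every $\beta'<\beta$. If $\beta=0$, then $t$ has a successor representing $(d',\beta')$ for every immediate successor $d'$ of $d$ and every $\beta'<\omega^\gamma$. The claim follows by induction on $\omega^\gamma\operatorname{rk}d+\beta$. ∎

For $t=((g_j,\alpha_j))_j\in\mathcal T_\varepsilon$, put $g^t=\bigvee_jg_j$. For $n\in\operatorname{supp}g^t$, let $\alpha^t(n)$ be the last, and hence least, label given to $n$.

### The second inequality in (2)

Put $M_n^\alpha=\sigma_\varepsilon^\alpha(3B_n)$. If $\alpha<\mathrm{Sz}(X_n,\varepsilon)$, then (3) gives
$$B_n\subset\sigma_\varepsilon^\alpha B_n+2B_n\subset M_n^\alpha.$$
Since $X_n$ is infinite-dimensional and $\varepsilon<1$, it follows that $0\in M_n^{\alpha+1}$.

Let $K_t\subset3B$ be the box whose $n$-th factor is $g^t(n)M_n^{\alpha^t(n)}$ for $n\in\operatorname{supp}g^t$, and $\{0\}$ otherwise. Let $t'$ be obtained from $t$ by appending $(g,\alpha)$. For $n\in\operatorname{supp}g$, the $n$-th factor of $K_t$ is contained in
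$$g(n)M_n^{\alpha(n)+1}=\sigma_{\varepsilon g(n)}\big(g(n)M_n^{\alpha(n)}\big).$$
The other factors of $K_t$ and $K_{t'}$ agree. As $\|\varepsilon g\|\ge\varepsilon^2$, Lemma 1(a) gives $K_t\subset\sigma_{\varepsilon^2}K_{t'}$.

Induction on the rank now yields $K_t\subset\sigma_{\varepsilon^2}^{\operatorname{rk}t}(3B)$. At the root, $K_t=\{0\}$. Hence $\operatorname{rk}\mathcal T_\varepsilon<\mathrm{Sz}(X,\varepsilon^2/3)$.

### The first inequality in (2)

Consider the compact space
$$L=\{f\in F:\|f\|\le2,\ f(n)\ge2^{-n}\text{ for all }n\}\times\prod_nB_n$$
and the continuous map $\Phi\colon L\to X^*$ given by $\Phi(f,y)=(f(n)y_n)_n$. We have $B\subset\Phi(L)$: for $x\in B$, take $f=|x|+(2^{-n})_n$.

For closed $C\subset L$, let $\Delta C$ be the set of $z\in C$ such that every neighbourhood of $z$ contains some $z'\in C$ with $\|\Phi z'-\Phi z\|>16\varepsilon$. Put $L^0=L$ and $L^{\beta+1}=\overline{\Delta L^\beta}$, and take intersections at limit ordinals.

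Lifting a net and passing to a convergent subnet shows that $\delta_{16\varepsilon}\Phi(C)\subset\Phi(\Delta C)$. By compactness and induction, $\sigma_{16\varepsilon}^\beta B\subset\Phi(L^\beta)$. It therefore suffices to show that $L^\beta\neq\emptyset$ implies $\operatorname{rk}\mathcal T_\varepsilon\ge\beta$.

For $w\in B_n$, let $r_n(w)$ be the largest $\alpha$ with $w\in\sigma_\varepsilon^\alpha B_n$. The sets $\{r_n\le\alpha\}$ are open in $B_n$. Since $w\notin\delta_\varepsilon\sigma_\varepsilon^{r_n(w)}B_n$, every $w'\in B_n$ sufficiently close to $w$ satisfies
$$r_n(w')<r_n(w)\quad\text{or}\quad\|w'-w\|\le\varepsilon.\tag{10}$$

Call $(f,y)\in L$ *compatible* with $t\in\mathcal T_\varepsilon$ if
$$2g^t(n)<f(n)<4g^t(n)\quad\text{and}\quad r_n(y_n)\le\alpha^t(n)\qquad\text{for all }n\in\operatorname{supp}g^t.$$
This is an open condition, and every point is compatible with the root. So the following claim completes the proof of (2).

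**Claim.** *If $L^\beta$ contains a point compatible with $t$, then $\operatorname{rk}t\ge\beta$.*

We induct on $\beta$; only the successor step needs proof. Suppose that $L^{\beta+1}$ contains a point compatible with $t$. By openness, $\Delta L^\beta$ contains such a point $z=(f,y)$. Choose $N$ with $\operatorname{supp}g^t\subset[1,N]$ and $\|Q_Nf\|<\varepsilon$. Choose $z'=(f',y')\in L^\beta$ with $\|\Phi z'-\Phi z\|>16\varepsilon$, so close to $z$ that:

- $z'$ is compatible with $t$;
- $\|P_N(f'-f)\|<\varepsilon$;
- (10) holds with $w=y_n$ and $w'=y_n'$ for every $n\in\operatorname{supp}g^t$.

Let $A$ consist of all $n\notin\operatorname{supp}g^t$, together with those $n\in\operatorname{supp}g^t$ for which $r_n(y_n')<r_n(y_n)$. Then
$$|\Phi z'-\Phi z|\le|f'-f|+\varepsilon f'+2f'\mathbf 1_A,\qquad \|f'-f\|\le2\varepsilon+\|f'\mathbf 1_A\|.$$
Hence $16\varepsilon<4\varepsilon+3\|f'\mathbf 1_A\|$. So there is a finite set $A'\subset A$ with $\|f'\mathbf 1_{A'}\|>4\varepsilon$.

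Define $g$, with support $A'$, by $g(n)=g^t(n)$ if $n\in\operatorname{supp}g^t$ and $g(n)=f'(n)/3$ otherwise. Put $\alpha(n)=r_n(y_n')$ for $n\in A'$. Then:

- $g\ge\frac14f'\mathbf 1_{A'}$, so $\|g\|\ge\varepsilon$;
- $g^t\vee g\le\frac12f'$, so $\|g^t\vee g\|\le1$;
- $\alpha(n)<r_n(y_n)\le\alpha^t(n)$ for $n\in A'\cap\operatorname{supp}g^t$.

Thus appending $(g,\alpha)$ to $t$ gives a node $t'\in\mathcal T_\varepsilon$, and $z'$ is compatible with $t'$. By induction $\operatorname{rk}t'\ge\beta$, so $\operatorname{rk}t\ge\beta+1$. This proves the claim.

### The closed forms

By compactness, $\mathrm{Sz}(Z,\varepsilon)$ is a successor ordinal for every Asplund space $Z$. It is therefore strictly less than $\mathrm{Sz}(Z)$ when $Z$ is infinite-dimensional.

(1) Let $X=E(Y)$. For each $\varepsilon$ there are $\gamma<\zeta$ and $m$ with $\mathrm{Sz}(Y,\varepsilon)\le\omega^\gamma m$. The ordinal $\omega^\gamma I(F)$ is an infinite power of $\omega$ greater than $\omega^\gamma\operatorname{rk}\mathcal D_{\varepsilon/m}$. So Lemma 5(a) and (2) give $\mathrm{Sz}(X,16\varepsilon)<\omega^\gamma I(F)$. This proves the upper bound.

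Conversely, fix $\gamma<\zeta$. For all small $\varepsilon$ we have $\mathrm{Sz}(Y,\varepsilon)\ge\omega^\gamma$. Lemma 5(b) and (2) then give $\mathrm{Sz}(X)>\omega^\gamma\operatorname{rk}\mathcal D_\varepsilon$. By monotonicity this holds for every $\varepsilon\in(0,1)$. Since $\mathrm{Sz}(X)$ is a power of $\omega$, we can write $\mathrm{Sz}(X)=\omega^\gamma\omega^\eta$. Then $\omega^\eta>\operatorname{rk}\mathcal D_\varepsilon$ for every $\varepsilon$, so $\omega^\eta\ge I(F)$.

(2) Let $\omega^\zeta$ be the power of $\omega$ described in the statement. Since
$$\sup_n\mathrm{Sz}(X_n,\varepsilon)\le\mathrm{Sz}(X,\varepsilon)<\mathrm{Sz}(X),$$
we have $\omega^\zeta\le\mathrm{Sz}(X)$.

Conversely, a lower $q$-estimate in $F$ bounds the length of the nodes in each $\mathcal D_\varepsilon$. So all these trees have finite rank. For each $\varepsilon$ there are $\gamma<\zeta$ and $m$ with $\sup_n\mathrm{Sz}(X_n,\varepsilon)\le\omega^\gamma m$. Lemma 5(a) and (2) give $\mathrm{Sz}(X,16\varepsilon)<\omega^{\gamma+1}\le\omega^\zeta$. ∎
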